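\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of joint consistency of\\ pseudo-likelihood in the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ghosal and Mukherjee on the error of the joint pseudo-likelihood estimator in the Ising model. The only probabilistic input is one second moment bound, which takes a few lines to prove. Existence of the estimator and its rate are obtained in a single step, over the whole range of the theorem. This also closes a gap left by an incorrect existence criterion in the original. The same second moment bound gives $\sqrt n$ consistency on sparse graphs and on irregular graphs, with no use of large deviations or partition functions. Finally, using two classical correlation inequalities, we recover the negative results for regular graphs, and show that $\sqrt n$ consistent estimation is impossible on regular graphs of diverging degree.
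\end{abstract}

\section{Introduction}

Let $A=A_n$ be a known symmetric $n\times n$ matrix with non-negative entries and zero diagonal. The Ising model with parameter $\theta=(\beta,B)$ is the distribution
\begin{equation}\label{eq:ising}
\P(X=x)\propto\exp\Big(\frac\beta2\,x'Ax+B\sum_{i=1}^n x_i\Big),\qquad x\in\{-1,1\}^n .
\end{equation}
The problem is to recover $\theta$ from a single draw $X$. When $B=0$ is known, Chatterjee \cite{Cha} gave general conditions under which Besag's pseudo-likelihood estimator \cite{Bes} of $\beta$ is $\sqrt n$ consistent, and \cite{BM} extended this to slower rates. Ghosal and Mukherjee \cite{GM} treated both parameters together. Their main theorem bounds the error by $O_p(1/(\sqrt n\,T_n))$ whenever $T_n\gg n^{-1/2}$, where $T_n$ is the empirical variance of the local fields.

The troublesome part of that theorem has turned out to be the existence of the estimator. The criterion used in \cite{GM} is incorrect, as is pointed out in \cite{MMK}. Chen, Sen and Wu \cite{CSW} proved existence, for a wider class of signed matrices, under a condition which in our setting reads $1/T_n=O_p(1)$. They use a concentration lemma for nonlinear statistics to find four sites whose spins and fields force the log pseudo-likelihood to $-\infty$ in every direction. The extension to Potts models in \cite{MMK} also rests on a four-site condition and covers the same range; its authors note that they do not obtain existence for all $T_n\gg n^{-1/2}$. For cubic interactions, \cite{MSW} reaches $T_n\gg n^{-2/7}$. In this paper we avoid the behavior at infinity altogether when proving the rate, and this gives the full range with less work.

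\subsection{Main results}

Let $\Theta:=\{(\beta,B):\beta>0,B\ne0\}$. Write $R:=A\one$ for the vector of row sums, $\bar y$ for the average of the entries of a vector $y$, and $\|A\|_F^2:=\sum_{i,j}A_{ij}^2$. The hypotheses of \cite{GM} are that, for some $\gamma$ not depending on $n$,
\begin{align}
\max_i R_i&\le\gamma,\label{eq:bd}\\
\liminf_{n\to\infty}\bar R&>0.\label{eq:nontrivial}
\end{align}
The letter $C$ denotes constants depending only on $(\beta,B,\gamma)$. We write $U_n=O_p(V_n)$ if $\limsup_n\P(|U_n|>KV_n)\to0$ as $K\to\infty$. Results of \cite{GM} are numbered as in the arXiv version.

\begin{defn}
The local fields of $x$ are the entries of $m=m(x):=Ax$, and $T_n:=\frac1n\sum_i(m_i-\bar m)^2$. The log pseudo-likelihood at $(u,v)\in\R^2$ is the sum of the logarithms of the one-site conditional probabilities under that parameter, namely
\[
L(u,v):=\sum_{i=1}^n\ell\big(x_i(um_i+v)\big),\qquad \ell(z):=-\log(1+e^{-2z}).
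\]
If $\nabla L$ has exactly one zero in $\R^2$, we say that the pseudo-likelihood estimator exists, and call this zero $\hat\theta_n$. Otherwise we put $\|\hat\theta_n-\theta\|:=\infty$.
\end{defn}

\begin{defn}
A configuration $x$ is \emph{separated} if some $(u,v)\neq(0,0)$ satisfies $x_i(um_i+v)\ge0$ for all $i$. The four exceptional sets of \cite{GM} are
\[
E_1:=\{T_n=0\},\quad E_2:=\{x_im_i\ge0\ \forall i\},\quad
E_3:=\{x_im_i\le0\ \forall i\},\quad E_4:=\{\one,-\one\}.
\]
Their elements are separated by $(1,-\bar m)$, $(1,0)$, $(-1,0)$ and $(0,\pm1)$ respectively.
\end{defn}

We can now state the main theorem, which is \cite[Theorem 1.7]{GM} with part (a) corrected and parts (b) and (c) made quantitative.

\begin{thm}\label{thm:main}
Let $X$ have law \eqref{eq:ising} with $\theta\in\Theta$, and assume \eqref{eq:bd}.
\begin{enumerate}
\item[(a)] The estimator $\hat\theta_n$ exists if and only if $X$ is not separated. In particular, it does not exist on $E_1\cup E_2\cup E_3\cup E_4$.
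\item[(b)] If \eqref{eq:nontrivial} also holds, then $\P(E_2\cup E_3\cup E_4)=O(1/n)$.
\item[(c)] For all $n$ and all $K>0$,
\begin{equation}\label{eq:main}
\P\Big(\sqrt n\,T_n\ge K,\ \ \|\hat\theta_n-\theta\|>\frac K{\sqrt n\,T_n}\Big)\le\frac C{K^2}.
\end{equation}
Hence if $1/T_n=o_p(\sqrt n)$, then $\hat\theta_n$ exists with probability tending to $1$, is consistent, and satisfies $\|\hat\theta_n-\theta\|=O_p\big(1/(\sqrt n\,T_n)\big)$.
\end{enumerate}
\end{thm}

\begin{remark}
The original part (a) asserts that $\hat\theta_n$ exists everywhere outside $E_1\cup\dots\cup E_4$, and this is false. On the complete graph, with $A_{ij}=1/(n-1)$ for $i\ne j$, we have $x_i=n\bar x-(n-1)m_i$, so every configuration is separated. Yet $x=(1,1,1,-1)$ has $m=(\frac13,\frac13,\frac13,1)$ and lies in none of the four sets. The criterion in (a) is the classical one for logistic regression \cite{Sil,AA}. It is not used in the proofs of (b) and (c).
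\end{remark}

The tools behind Theorem \ref{thm:main} are old. The second moment bound is a variant of \cite[Lemma 1.2]{Cha}, proved by the device of \cite[Section 3]{CD}. Trapping a root inside a small ball is standard for generalized linear models \cite{FK}, and bounding the curvature by determinant over trace is taken from \cite{GM}. Our point is that nothing more is needed. Part (c) dispenses with the separate existence arguments of \cite{CSW,MMK}, and part (b) dispenses with the partition function and stochastic domination estimates of \cite[Lemma 2.2]{GM}.

To apply the theorem one has to bound $T_n$ from below. The next result does so in terms of
\[
\delta_n:=\frac1n\|A\|_F^2+\frac1n\sum_{i=1}^n(R_i-\bar R)^2 .
\]

\begin{thm}\label{thm:lower}
If $\theta\in\Theta$ and \eqref{eq:bd} holds, then
\[
\delta_n\le C\sqrt{T_n}+O_p(n^{-1/2}).
\]
In particular, if $\liminf_n\delta_n>0$, then $1/T_n=O_p(1)$ and $\|\hat\theta_n-\theta\|=O_p(n^{-1/2})$.
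\end{thm}

This contains both $\sqrt n$ consistency theorems of \cite{GM}. There the irregular case (Theorem 1.11) is proved by nonlinear large deviations, and the sparse case (Theorem 1.15) by comparison with the Curie--Weiss model and a concentration inequality for suprema. The sparse case was extended to models with covariates in \cite{DDP}, using exchangeable pairs, and in \cite{DDDGK}. The same two sufficient conditions, also without a mean field hypothesis, appear for Potts models in \cite{MMK} and for cubic tensors in \cite{MSW}. We claim no priority over those papers for the criterion, and we have not compared our half-page argument with the proof of the cubic analogue.

The last two results describe what happens when $\delta_n\to0$. Unlike the previous two, they use the Griffiths and GHS inequalities. The first is a quantitative form of \cite[Theorem 1.12]{GM}.

\begin{thm}\label{thm:upper}
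If $\theta\in\Theta$ and \eqref{eq:bd} holds, then $\E T_n\le C\delta_n$. In particular, $\delta_n\to0$ implies $T_n=o_p(1)$.
\end{thm}

\begin{thm}\label{thm:impossible}
Fix $t\in(0,1)$. Let $\Theta_t:=\{(\beta,B)\in(0,\infty)^2:t=\tanh(\beta t+B)\}$, and let $\Q_n$ be the law of $n$ independent signs with mean $t$.
\begin{enumerate}
\item[(a)] Fix $p\in(0,1]$ and let $A=G/((n-1)p)$, where $G$ is the adjacency matrix of an Erd\H os--R\'enyi graph with law $\mathcal G(n,p)$. For every $\theta\in\Theta_t$, the measure $\Q_n\times\mathcal G(n,p)$ is contiguous to the joint law of $(X,G)$. Hence no function of $(X,G)$ is a consistent estimator of $\theta$ on $\Theta_t$.
\item[(b)] Let $A$ be deterministic and satisfy \eqref{eq:bd}, with $\bar R=1$ and $\delta_n\to0$. Then no estimator of $\beta$ is $\sqrt n$ consistent at every point of $\Theta_t$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 1.13]{GM}; the statement there gives the signs mean $\tanh t$, but its proof uses mean $t$. Part (b) confirms the conjecture in \cite[Remark 1.14]{GM}. The closest earlier estimates are the partition function bounds of Deb and Mukherjee \cite{DM} for approximately regular graphs, who also compare with a product measure. Minimax lower bounds in terms of $\|A\|_F$ are given in \cite{DDDGK}.

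\subsection{Interpretation for graphs}

Take a graph with degrees $d_1,\dots,d_n$, and let $A$ be its adjacency matrix divided by $\bar d$. Then $\bar R=1$, condition \eqref{eq:bd} says that $\max_id_i=O(\bar d)$, and
\[
\delta_n=\frac1{\bar d}+\frac1n\sum_{i=1}^n\Big(\frac{d_i}{\bar d}-1\Big)^2 .
\]
Under \eqref{eq:bd} there are two alternatives.
\begin{itemize}
\item If $\liminf_n\delta_n>0$, as for graphs of bounded degree and for irregular graphs, then pseudo-likelihood is jointly $\sqrt n$ consistent on $\Theta$ (Theorem \ref{thm:lower}).
\item If $\liminf_n\delta_n=0$, as for regular graphs of diverging degree, then no estimator is (Theorem \ref{thm:impossible}(b), along a subsequence).
\end{itemize}

Section \ref{sec:main} contains the entire proof of Theorem \ref{thm:main}. Theorems \ref{thm:lower} and \ref{thm:upper} are proved in Section \ref{sec:T}, and Theorem \ref{thm:impossible} in Section \ref{sec:impossible}. The appendix proves a lemma needed only for Theorems \ref{thm:upper} and \ref{thm:impossible}.

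\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $x\in[-1,1]^n$ put
\[
\phi(y):=\tanh(\beta y+B),\qquad b_i:=\phi(m_i),\qquad \xi:=x-b .
\]
The function $\phi$ is $\beta$-Lipschitz, and \eqref{eq:bd} gives $|m_i|\le\gamma$ and $\|A\|_{\rm op}\le\gamma$. At $x=X$ the residuals $\xi_i$ satisfy
\begin{equation}\label{eq:xi}
\E(\xi_i\mid X_j,\ j\ne i)=0,\qquad X_i\xi_i=1-X_ib_i\ge\kappa:=1-\tanh(\beta\gamma+|B|)>0 .
\end{equation}

\begin{lem}\label{lem:moment}
Let $f(x)=Mx+a$, where $M$ is symmetric with zero diagonal and $|a_i|+\sum_j|M_{ij}|\le\Lambda$ for all $i$. Then
\[
\E\ip{\xi}{f(X)}^2\le2(3+\beta\gamma)\Lambda^2n .
\]
\end{lem}

\begin{proof}
On $[-1,1]^n$ we have $|\xi_i|\le 2$ and $|f_i|\le\Lambda$, so $F:=\ip\xi f$ satisfies
\[
|\partial_iF|=\Big|f_i-\sum_jA_{ji}\phi'(m_j)f_j+\sum_jM_{ji}\xi_j\Big|\le(3+\beta\gamma)\Lambda .
\]
Let $X^{(i)}$ be $X$ with its $i$th entry replaced by $0$. Neither $f_i(X)$ nor $F(X^{(i)})$ depends on $X_i$, so \eqref{eq:xi} gives
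\[
\E F(X)^2=\sum_i\E\Big[\xi_if_i(X)\big(F(X)-F(X^{(i)})\big)\Big]\le n\cdot2\Lambda\cdot(3+\beta\gamma)\Lambda.\qedhere
\]
\end{proof}

In particular, $\ip\xi m$, $\ip\xi\one$ and $\ip\xi R$ have second moments at most $Cn$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quadratic form $(u,v)\mapsto\frac1n\sum_i(um_i+v)^2$ has determinant $T_n$ and trace at most $1+\gamma^2$. Therefore
\begin{equation}\label{eq:gram}
\sum_i(um_i+v)^2\ge\frac{nT_n}{1+\gamma^2}\,(u^2+v^2).
\end{equation}
Since $\ell''=-\sech^2<0$, the function $L$ is concave, and strictly concave when $T_n>0$. The zeros of $\nabla L$ are thus the maximizers of $L$, and there is at most one when $T_n>0$.

\begin{enumerate}
\item[(a)] Suppose $(u,v)$ separates $x$. As $\ell$ is increasing, adding $(u,v)$ to a maximizer of $L$ gives another one, so $\hat\theta_n$ does not exist.

If $x$ is not separated, then $T_n>0$, and by compactness there is $\varepsilon>0$ with $\min_ix_i(um_i+v)\le-\varepsilon$ on the unit circle. Since $\ell(z)\le\min(0,2z)$, we get $L(u,v)\le-2\varepsilon\|(u,v)\|$ on $\R^2$. So $L$ has a maximizer, which is unique.

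\item[(b)] We have $\ip Rb=\sum_im_i-\ip\xi R$ and $|b_i-\tanh B|\le\beta|m_i|$. Hence
\[
n\bar R\,|\tanh B|\le(1+\beta\gamma)\sum_i|m_i|+|\ip\xi R| .
\]
On $E_2\cup E_3$ the terms $\xi_im_i=(X_i\xi_i)(X_im_i)$ share a sign, so $\kappa\sum_i|m_i|\le|\ip\xi m|$. On $E_4$ we have $\kappa n\le|\ip\xi\one|$. By \eqref{eq:nontrivial}, for large $n$ each of the three events therefore forces one of $|\ip\xi m|$, $|\ip\xi R|$, $|\ip\xi\one|$ to exceed a fixed positive multiple of $n$. By Lemma \ref{lem:moment} this has probability $O(1/n)$.

\item[(c)] Let $S:=\nabla L(\theta)=(\ip\xi m,\ip\xi\one)$. Within distance $1$ of $\theta$, all arguments of $\ell$ are bounded by $(\beta+1)\gamma+|B|+1$ in absolute value. So Taylor's formula and \eqref{eq:gram} give $c=c(\beta,B,\gamma)>0$ such that
\[
L(\theta+h)-L(\theta)\le\|h\|\big(\|S\|-c\,nT_n\|h\|\big)\qquad\text{whenever }\|h\|\le1 .
\]
Suppose that $\sqrt n\,T_n\ge K$ and $\|S\|<cK\sqrt n$. Consider the closed disc with center $\theta$ and radius $K/(\sqrt n\,T_n)\le1$. By the last display, $L$ is strictly smaller on the boundary of this disc than at its center. Its maximum over the disc is thus attained at an interior point, where $\nabla L=0$. As $T_n>0$, this is the only zero of $\nabla L$. So $\hat\theta_n$ exists and lies in the disc.

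The probability in \eqref{eq:main} is therefore at most $\P(\|S\|\ge cK\sqrt n)$, which is at most $C/K^2$ by Lemma \ref{lem:moment}. The remaining assertions follow on letting $n\to\infty$ and then $K\to\infty$.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs of Theorem \ref{thm:lower} and Theorem \ref{thm:upper}}\label{sec:T}

\subsection{Proof of Theorem \ref{thm:lower}}

Put $w:=m-\bar m\one$, so that $\|w\|^2=nT_n$. We bound the two terms of $\delta_n$ in turn.

\medskip\noindent\emph{The first term.}
We have $Aw=MX$, where $M:=A^2-RR'/n$. This matrix is symmetric, with absolute row sums at most $2\gamma^2$. Its diagonal entries $\sum_jA_{ij}^2-R_i^2/n$ are non-negative by Cauchy--Schwarz, and add up to at least $\|A\|_F^2-\gamma^2$. Applying \eqref{eq:xi} to the diagonal part of $M$ and Lemma \ref{lem:moment} to the rest, we find
\[
\kappa\big(\|A\|_F^2-\gamma^2\big)\le\sum_iM_{ii}X_i\xi_i=\ip\xi{Aw}+O_p(\sqrt n)\le2\gamma n\sqrt{T_n}+O_p(\sqrt n).
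\]
Dividing by $\kappa n$ gives the required bound.

\medskip\noindent\emph{The second term.}
Put $r:=R-\bar R\one$, $\sigma^2:=\|r\|^2/n$ and $\tau:=\phi(\bar m)$. Note that $|r_i|\le\gamma$ and $\|b-\tau\one\|\le\beta\|w\|$. The identity $m=A\xi+Ab$ can be rewritten as
\[
\bar m\one-\tau R=A\xi+\big[A(b-\tau\one)-w\big],
\]
where the bracket has norm at most $(1+\beta\gamma)\sqrt{nT_n}$. Take the inner product with $\one/n$ and with $r/n$. Since $\ip\xi{A\one}$ and $\ip\xi{Ar}$ are $O_p(\sqrt n)$ by Lemma \ref{lem:moment}, this yields
\[
|\bar m-\tau\bar R|+|\tau|\sigma^2\le C\sqrt{T_n}+O_p(n^{-1/2}).
\]
On the other hand,
\[
0<|\tanh B|=|\phi(0)|\le|\tau|+\beta|\bar m|\le(1+\beta\gamma)|\tau|+\beta|\bar m-\tau\bar R| .
\]
Multiplying this by $\sigma^2\le\gamma^2$, we conclude that $\sigma^2\le C\sqrt{T_n}+O_p(n^{-1/2})$.

\medskip
If $\liminf_n\delta_n>0$, it follows that $T_n$ exceeds a positive constant with probability tending to $1$, and Theorem \ref{thm:main}(c) gives the rate $n^{-1/2}$.\qed

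\subsection{Proof of Theorem \ref{thm:upper}}

We use the following estimate, which is proved in the appendix.

\begin{lem}\label{lem:regular}
Assume \eqref{eq:bd}. Let $\beta,B,\rho>0$, and let $t\in(0,1)$ satisfy $t=\phi(\rho t)$. Then
\[
\E\|m-\rho t\one\|^2\le C\big(\|A\|_F^2+\|R-\rho\one\|^2\big).
\]
\end{lem}

By the symmetry $X\mapsto-X$ we may take $B>0$. We may also take $\bar R>0$, since otherwise $A=0$ and $T_n=0$. Put $\rho=\bar R$. A solution $t$ exists because $\phi(0)>0$ and $\phi(\rho)<1$. As $nT_n\le\|m-\rho t\one\|^2$, the lemma gives $\E T_n\le C\delta_n$.\qed

\section{Proof of Theorem \ref{thm:impossible}}\label{sec:impossible}

The set $\Theta_t$ is the segment $B=\arctanh t-\beta t$, $0<\beta<\beta_*:=(\arctanh t)/t$. For a fixed matrix $A$, write $\P_\beta$ for the corresponding law of $X$, and put
\[
D:=\|A\|_F^2+\|R-\one\|^2,\qquad H(x):=\tfrac12\ip{x-t\one}{\,m-t\one+t(R-\one)} .
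\]
Up to an additive constant, $H(x)$ equals $\frac12x'Ax-t\sum_ix_i$. Hence $\P_\beta=e^{\beta H-\psi(\beta)}\Q_n$, where $\psi$ is convex, $\psi(0)=0$ and $\psi'(\beta)=\E_\beta H$. The $i$th entry of the second vector in $H$ does not depend on $x_i$. This gives $\psi'(0)=0$, and allows us to replace $X-t\one$ by $b-t\one$ in $\E_\beta H$. Since $\phi(t)=t$, we have $\|b-t\one\|\le\beta\|m-t\one\|$. So Cauchy--Schwarz and Lemma \ref{lem:regular} with $\rho=1$ give
\begin{equation}\label{eq:psi}
0\le\psi'(\beta)\le CD\qquad(0<\beta<\beta_*).
\end{equation}

\begin{enumerate}
\item[(a)] Every realization of $G$ satisfies \eqref{eq:bd} with $\gamma=1/p$, and $\E D=\frac{n(2-p)}{(n-1)p}\le\frac4p$. Given $G$, convexity and \eqref{eq:psi} show that
\[
\KL(\Q_n\,\|\,\P_\beta)=\psi(\beta)\le\beta\psi'(\beta)\le CD .
\]
Let $P$ be the joint law of $(X,G)$ and let $Q:=\Q_n\times\mathcal G(n,p)$. Averaging over $G$ gives $\KL(Q\|P)=O(1)$. Contiguity now follows from the inequality $Q(E)\log(1/P(E))\le\KL(Q\|P)+\log2$, valid for every event $E$. An estimator consistent at two points of $\Theta_t$ would then converge to both in $Q$-probability, which is impossible.

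\item[(b)] Here $D=n\delta_n=o(n)$. Fix $\alpha\in(0,\beta_*/3)$, and choose $h=h_n\in(0,\alpha)$ with $\sqrt n\,h\to\infty$ and $h^2D\to0$. By Pinsker's inequality and convexity,
\[
2\TV(\P_\beta,\P_{\beta+h})^2\le\psi(\beta+h)-\psi(\beta)-h\psi'(\beta)\le h\big(\psi'(\beta+h)-\psi'(\beta)\big).
\]
The integral of the right side over $\beta\in[\alpha,2\alpha]$ is at most $h^2\psi'(3\alpha)$, which tends to $0$ by \eqref{eq:psi}. Thus $\int_\alpha^{2\alpha}\TV(\P_\beta,\P_{\beta+h})\,d\beta\to0$.

If $\tilde\beta_n$ were $\sqrt n$ consistent on $\Theta_t$, then $\varepsilon_n(\beta):=\P_\beta(|\tilde\beta_n-\beta|\ge h/2)$ would tend to $0$ for every $\beta\in(0,\beta_*)$. No number is at distance less than $h/2$ from both $\beta$ and $\beta+h$, so
\[
1\le\varepsilon_n(\beta)+\varepsilon_n(\beta+h)+\TV(\P_\beta,\P_{\beta+h}).
\]
Integrating gives $\alpha\le2\int_\alpha^{3\alpha}\varepsilon_n(\beta)\,d\beta+o(1)$, contrary to dominated convergence.\qed
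\end{enumerate}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:regular}}

Let $\mu:=\E X$. We use two classical facts about the model \eqref{eq:ising} with $\beta,B\ge0$ and $A_{ij}\ge0$. The Griffiths inequalities \cite{Gri} say that $\mu_i\ge0$ and $\Cov(X_i,X_j)\ge0$. The GHS inequality \cite{GHS} says that $\mu_i$ is a concave function of $B\in[0,\infty)$. They have the well-known consequence
\[
\sum_j|\Cov(X_i,X_j)|=\frac{\partial\mu_i}{\partial B}\le\frac{\mu_i}B\le\frac1B ,
\]
so the covariance matrix of $X$ has operator norm at most $1/B$. Put $y:=\E m=A\mu$ and $e_i:=|\mu_i-\phi(y_i)|$. Since $\mu_i=\E\phi(m_i)$, we obtain
\begin{equation}\label{eq:var}
\E\|m-y\|^2\le\|A\|_F^2/B,\qquad\|e\|^2\le\beta^2\|A\|_F^2/B .
\end{equation}

It remains to compare $y$ with $\rho t\one$. Put $z_i:=|\mu_i-t|\le1$ and $r:=R-\rho\one$, so that
\begin{equation}\label{eq:y}
|y_i-\rho t|\le(Az)_i+|r_i| .
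\end{equation}
On $[0,\infty)$ the function $\phi$ is increasing and concave. Among its chords with one end at $\rho t$, the steepest therefore has its other end at $0$. The slope $s:=(t-\tanh B)/(\rho t)$ of this chord satisfies $s\le\beta$ and $s\rho\le1-\tanh B$. As $y_i\ge0$, we get
\[
z_i\le e_i+|\phi(y_i)-\phi(\rho t)|\le e_i+s(Az)_i+s|r_i| .
\]
Multiply by $z_i$ and sum over $i$. Using $\ip z{Az}\le\sum_iR_iz_i^2\le\rho\|z\|^2+\|r\|\|z\|$, we arrive at
\[
\|z\|\tanh B\le\|e\|+2\beta\|r\| .
\]
By \eqref{eq:y} and \eqref{eq:var}, $\|y-\rho t\one\|\le\gamma\|z\|+\|r\|\le C(\|A\|_F+\|r\|)$. Together with the first bound in \eqref{eq:var}, this proves the lemma.\qed

\begin{thebibliography}{99}\small

\bibitem{AA} A. Albert and J. A. Anderson. On the existence of maximum likelihood estimates in logistic regression models. \emph{Biometrika} 71 (1984), 1--10.

\bibitem{Bes} J. Besag. Statistical analysis of non-lattice data. \emph{The Statistician} 24 (1975), 179--195.

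\bibitem{BM} B. B. Bhattacharya and S. Mukherjee. Inference in Ising models. \emph{Bernoulli} 24 (2018), 493--525.

\bibitem{Cha} S. Chatterjee. Estimation in spin glasses: a first step. \emph{Ann. Statist.} 35 (2007), 1931--1946.

\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299 (2016), 396--450.

\bibitem{CSW} W.-K. Chen, A. Sen and Q. Wu. Joint parameter estimations for spin glasses. arXiv:2406.10760.

\bibitem{DDDGK} Y. Dagan, C. Daskalakis, N. Dikkala, S. Goel and A. V. Kandiros. Statistical estimation from dependent data. \emph{ICML} (2021). arXiv:2107.09773.

\bibitem{DDP} C. Daskalakis, N. Dikkala and I. Panageas. Regression from dependent observations. \emph{STOC} (2019), 881--889.

\bibitem{DM} N. Deb and S. Mukherjee. Fluctuations in mean-field Ising models. arXiv:2005.00710.

\bibitem{FK} L. Fahrmeir and H. Kaufmann. Consistency and asymptotic normality of the maximum likelihood estimator in generalized linear models. \emph{Ann. Statist.} 13 (1985), 342--368.

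\bibitem{GM} P. Ghosal and S. Mukherjee. Joint estimation of parameters in Ising model. \emph{Ann. Statist.} 48 (2020), 785--810. arXiv:1801.06570.

\bibitem{Gri} R. B. Griffiths. Correlations in Ising ferromagnets I, II. \emph{J. Math. Phys.} 8 (1967), 478--489.

\bibitem{GHS} R. B. Griffiths, C. A. Hurst and S. Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11 (1970), 790--795.

\bibitem{MMK} S. Mukherjee, S. Mukherjee and S. Karmakar. Joint estimation in Potts model. arXiv:2604.04638.

\bibitem{MSW} S. Mukherjee, A. Sen and Q. Wu. Joint parameters estimation in cubic tensor model. arXiv:2607.29619.

\bibitem{Sil} M. J. Silvapulle. On the existence of maximum likelihood estimators for the binomial response models. \emph{J. Roy. Statist. Soc. Ser. B} 43 (1981), 310--313.

\end{thebibliography}
\end{document}
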